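\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bad}{\mathit{Bad}}
\newcommand{\claim}[1]{\par\smallskip\noindent\textbf{#1}\ }

\begin{document}

\title{Uniform Boundedness of Linear Datalog:\\
Binary Programs and Single Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Datalog program is uniformly bounded if its evaluation stops after a
number of rounds that does not depend on the input. This property is
known to be undecidable for linear programs of arity three and for
single non-linear rules. It is known to be decidable for programs of
arity one and for single linear rules of arity two. In this paper, we
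settle the two cases of linear Datalog that lie between these results.
We show that uniform boundedness is undecidable for linear programs
with one binary intensional predicate. In contrast, we prove that it is
decidable for a single linear rule, of any arity and with an arbitrary
body, and we give a triply exponential bound on the number of rounds.
Both proofs treat derivations as traversals by several asynchronous
heads, similar to those of Context HyperLTL.
\end{abstract}

\section{Introduction}

Datalog extends conjunctive queries with recursion and is the basic rule
language of database theory. A program is evaluated in rounds, each of
which adds the immediate consequences of the facts already known. If a
fixed number of rounds always suffices, the recursion can be replaced by
a finite union of conjunctive queries. The program is then called
\emph{program bounded} if the intensional relations are assumed to start
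empty, and \emph{uniformly bounded} if they may start with arbitrary
contents. Both properties are undecidable~\cite{GMSV93}.

Later work has located the border of decidability along two parameters.
The first one is the arity of the intensional predicates. In arity one,
both properties are decidable~\cite{CGKV88}. Program boundedness is
undecidable for linear programs of arity two~\cite{Vardi88}. For uniform
boundedness, undecidability has been reached only in arity
three~\cite{HKMV95}, where it holds for linear programs as
well~\cite{Mar99}.

The second parameter is the number of rules. For programs made of a
single rule, or \emph{sirups}, Marcinkowski~\cite{Mar99} answered a
question of Kanellakis by proving that uniform boundedness is
undecidable. His rules are not linear. Linear sirups have been studied
since the mid 1980s. Ioannidis~\cite{Ioa86} and Naughton~\cite{Nau89}
gave decidable criteria under syntactic restrictions, such as the
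absence of repeated extensional predicates, and Vardi~\cite{Vardi88}
solved the case of arity two. To our knowledge, uniform boundedness has
remained open both for binary programs and for unrestricted linear
sirups.

\paragraph*{Our contribution}
We settle both cases, which completes the following table.

\begin{center}\footnotesize
\begin{tabular}{c|c|c}
arity & linear sirups & linear programs\\ \hline
$1$ & decidable~\cite{CGKV88} & decidable~\cite{CGKV88}\\
$2$ & decidable~\cite{Vardi88} &
  \textbf{undecidable} (Thm.~\ref{thm:binary})\\
$\geq 3$ & \textbf{decidable} (Thm.~\ref{thm:sirup}) &
  undecidable~\cite{Mar99}
\end{tabular}
\end{center}

Our results parallel the analysis of Context HyperLTL by Bozzelli,
Peron, and S\'anchez~\cite{BPS21}. In that logic, a \emph{context}
selects some of the heads that read the traces and moves them while the
others wait. Model checking is undecidable because one head can be moved
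to an arbitrary offset from another, after which the two compare their
traces in lockstep. It is decidable when the offsets stay bounded, since
the heads then form a finite-state device. Our undecidability proof uses
the first half of this idea, and our decidability proof resembles the
second.

For binary programs, the two arguments of the intensional predicate are
two heads. They are placed at an arbitrary offset and then move in
lockstep. Such a comparison can be launched inside every long
derivation, whatever facts the derivation starts from. This is what the
uniform setting requires.

For linear sirups, a homomorphism between two unfoldings of the rule is
a traversal of a periodic structure by several heads, whose offsets may
be unbounded. We prove that a uniformly bounded rule always has a
witness with bounded offsets. The reason is that any witness, however
large, can be applied to a group of heads that travels far, and it then
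disconnects the past of that group from its future. An induction on the
number of independent groups turns this into an explicit bound.

\paragraph*{Related work}
The comparison of two sequences at all offsets is the \emph{linear
sampling} method of Aanderaa and Lewis~\cite{AL74}, presented in terms
of subshifts by Jeandel and Vanier~\cite{JV20}.
Proposition~\ref{prop:offsets} below is a form of their theorem, and we
include a proof only to be self-contained. Rules that derive every fact
once an error is found are a standard device in undecidability proofs
for boundedness~\cite{GMSV93,HKMV95}. Storing finite information in the
position of a head within a block is used in the lower bound
of~\cite{BPS21}, and a similar coding appears in~\cite{KM03}.

The study of a linear rule through homomorphisms between its unfoldings
goes back to~\cite{Ioa86,Nau89}. Asynchronous automata with bounded
offsets were introduced in~\cite{GMO21}. Our induction resembles
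Rackoff's induction on the dimension of a vector addition
system~\cite{Rac78}. Decidability is also known for guarded
programs~\cite{BCCV15}, but the rules considered here need not be
guarded. Finally, our positive result concerns the rule alone. With an
initialization rule and a projection, boundedness of the output
predicate is undecidable even for one linear recursive
rule~\cite{HKMV95}.

\section{Preliminaries}

\subsection{Datalog and Uniform Boundedness}

A \emph{rule} has the form $H\leftarrow B_1,\dots,B_n$. The head $H$ and
the body atoms $B_i$ are relational atoms whose arguments are variables,
and every variable of $H$ occurs in the body. A \emph{program} is a
finite set of rules. Predicates occurring in a head are
\emph{intensional}, and the others are \emph{extensional}. The
\emph{arity} of a program is the largest arity of its intensional
predicates. A program is \emph{linear} if each body has at most one
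intensional atom. A \emph{linear sirup} is a single rule whose body has
exactly one intensional atom.

A \emph{database} is a finite structure that interprets all predicates,
including the intensional ones. A \emph{round} adds the heads of all
rule instances whose bodies hold when the round begins. We say that
these instances \emph{fire}. If a round adds nothing, neither does any
later round. A program is \emph{uniformly bounded} if there is an $N$
such that round $N$ adds nothing on any database. It is \emph{program
bounded} if this holds for the databases whose intensional relations are
empty. For a given $N$, either condition is a decidable containment
between unions of conjunctive queries. Hence both properties are
recursively enumerable.

\subsection{Conjunctive Queries}

A \emph{query} is an existentially quantified conjunction of relational
atoms and equalities. Its \emph{canonical database} has as elements its
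variables, modulo its equalities, and as facts its relational atoms. We
write $\varphi\sqsubseteq\psi$ if $\varphi$ implies $\psi$ on all
databases. By~\cite{CM77}, this holds iff some homomorphism from the
canonical database of $\psi$ to that of $\varphi$ sends each free
variable to the corresponding one.

A query $\varphi(\bar x,\bar y)$ with $|\bar x|=|\bar y|$ defines a
binary relation on tuples. We write $\varphi\circ\psi$ for composition
and $\varphi^n$ for the $n$-th power, where $\varphi^0$ is
$\bar x=\bar y$. We call $\varphi$ \emph{bounded} if
$\varphi^n\sqsubseteq\varphi^m$ for some $1\leq m<n$.

\subsection{Tilings}

A \emph{tile system} is a finite set $T$ with relations
$R_h,R_v\subseteq T^2$. A \emph{tiling} is a map $\tau:\N^2\to T$ with
$(\tau(k,l),\tau(k+1,l))\in R_h$ and $(\tau(k,l),\tau(k,l+1))\in R_v$
for all $k,l$. By K\"onig's lemma, a tiling exists iff every finite
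square can be tiled. The set of tile systems that have no tiling is
$\Sigma^0_1$-complete~\cite{Ber66}.

\section{Binary Programs}\label{sec:binary}

This section proves our negative result.
Subsection~\ref{sec:offsets} states a combinatorial fact about pairs of
words, and Subsection~\ref{sec:undec} turns it into a program.

\begin{theorem}\label{thm:binary}
Uniform boundedness is $\Sigma^0_1$-complete, hence undecidable, for
linear programs with a single intensional predicate, which is binary,
and with extensional predicates of arity at most two.
\end{theorem}

\subsection{Comparing Two Words at All Offsets}\label{sec:offsets}

We identify a word over $A\times A$ with a pair of equally long words
over $A$.

\begin{definition}[Avoidance]
Let $F\subseteq(A\times A)^+$. Two finite or infinite words $x,y$ over
$A$ \emph{avoid} $F$ if there is no $(u,v)\in F$ such that $u$ is a
factor of $x$ and $v$ is a factor of $y$.
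\end{definition}

The two factors may begin at unrelated positions. In the notation
of~\cite{BPS21}, avoidance has the shape
$\langle\{x\}\rangle\mathsf{G}\,\langle\{y\}\rangle\mathsf{G}\,
\langle\{x,y\}\rangle\psi$, where $\psi$ forbids a prefix in $F$. The
following result is proved in the Appendix.

\begin{proposition}[After~\cite{AL74}]\label{prop:offsets}
From a tile system one can compute an alphabet $A$ and a finite
automaton for a language $F\subseteq(A\times A)^+$ such that:
\begin{enumerate}
\item if there is a tiling, then some $z\in A^\omega$ is such that $z,z$
avoid $F$;
\item otherwise, there is an $N$ such that no two words of length $N$
avoid $F$.
\end{enumerate}
\end{proposition}

\subsection{Undecidability of Uniform Boundedness}\label{sec:undec}

Take a nondeterministic automaton for $F$ with initial state $0$ and a
single accepting state $e\neq0$. Add a new state $\ell$ that has a
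self-loop on every letter of $A\times A$ and no other incoming or
outgoing transition. Let $Q=\{0,\dots,s-1\}$ be the resulting set of
states.

Since only one intensional predicate is available, we store the state in
the position of the heads. Let $\Sigma=A\uplus Q$, and encode $a\in A$
by the block $\beta(a)=0\,1\cdots(s-1)\,a$. A two-letter word over
$\Sigma$ is \emph{illegal} if it is not a factor of any word in
$\beta(A^*)$. A head in front of the letter $q$ is in state $q$. It
reads $a$ and enters state $q'$ by crossing the word
\[
\gamma(q,a,q')=q\,(q+1)\cdots(s-1)\;a\;0\,1\cdots(q'-1).
\]

The extensional predicates are a binary $E_b$ for each $b\in\Sigma$, and
unary $U$ and $S$. For $w\in\Sigma^+$, let $[w](x,x')$ be the
conjunction, with fresh inner variables, stating that a walk labelled
$w$ leads from $x$ to $x'$ and that all its vertices are in $U$. The
program $\Pi$ has the rules
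\begin{align}
P(x,y)&\leftarrow E_0(x,x'),\,E_0(y,y')\label{r:init}\\
P(x,x)&\leftarrow S(x)\label{r:start}\\
P(x',y')&\leftarrow P(x,y),\,[\gamma(q,a,q')](x,x'),\notag\\
 &\qquad[\gamma(q,b,q')](y,y')\label{r:step}\\
P(x,y)&\leftarrow P(u,v),\,E_e(u,u'),\,U(x),\,U(y)\label{r:acc}\\
P(x,y)&\leftarrow [w](u,u'),\,U(x),\,U(y)\label{r:ill}
\end{align}
with one rule~\eqref{r:step} for each transition from $q$ to $q'$ on
$(a,b)$, and one rule~\eqref{r:ill} for each illegal word $w$.
Theorem~\ref{thm:binary} follows from the next proposition.

\begin{proposition}
If the tile system has no tiling, then $\Pi$ is uniformly bounded.
Otherwise, $\Pi$ is not even program bounded.
\end{proposition}

\begin{proof}
Assume that there is no tiling. Take $N$ from
Proposition~\ref{prop:offsets} and fix a database. We show that round
$N+4$ adds nothing. Rules~\eqref{r:init} and~\eqref{r:start} contribute
only in round $1$. The other rules derive only pairs in $U\times U$, and
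all such pairs are derived as soon as~\eqref{r:acc} or~\eqref{r:ill}
fires. So it suffices to rule out that round $N+3$ adds a fact although
neither~\eqref{r:acc} nor~\eqref{r:ill} fires in rounds $1,\dots,N+3$.

In that situation, a fact that is new in a round $j$ with
$2\leq j\leq N+3$ is obtained by~\eqref{r:step} from a fact that is new
in round $j-1$. We thus get $N+2$ chained applications
of~\eqref{r:step}. They give two walks inside $U$, each carrying $N+2$
letters of $A$. As~\eqref{r:ill} does not fire, their labels have no
illegal factor. Hence the labels contain factors
$\beta(u)\,0\cdots(s-1)$ and $\beta(v)\,0\cdots(s-1)$ with $|u|=|v|=N$.

Some factor of $u$ and some factor of $v$, of a common length $m\leq N$,
form a pair in $F$. In round $1$, rule~\eqref{r:init} puts the heads at
the starts of these factors. In $m$ further rounds, rule~\eqref{r:step}
follows an accepting computation and brings the heads in front of the
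letter $e$. So~\eqref{r:acc} fires by round $N+2$, a contradiction.

Now assume that there is a tiling, and take $z$ from
Proposition~\ref{prop:offsets}. For $n\geq1$, consider a simple path
labelled $\beta(z(0)\cdots z(n-1))\,0\cdots(s-1)$. Let $(j,q)$ be the
source of the edge labelled $q$ in block $j$, for $0\leq j\leq n$. Put
every vertex in $U$, let $S=\{(0,\ell)\}$, and let $P$ be empty.
Rule~\eqref{r:ill} never fires. By induction on the rounds, every
derived pair has the form $((j,q),(j',q))$, where one of the following
holds:
\begin{itemize}
\item $q=\ell$, $j=j'$, and the pair appears no earlier than round
$j+1$;
\item the automaton can go from $0$ to $q$ on two equally long, possibly
empty, factors of $z$ that end just before positions $j$ and $j'$.
\end{itemize}
Indeed, rules~\eqref{r:init}--\eqref{r:step} preserve this property. The
property implies $q\neq e$, because $z,z$ avoid $F$, so~\eqref{r:acc}
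never fires. The pair $((n,\ell),(n,\ell))$ is derivable, and it needs
$n+1$ rounds.
\end{proof}

\section{Linear Sirups}\label{sec:sirups}

This section proves our positive result.

\begin{theorem}\label{thm:sirup}
Uniform boundedness is decidable for linear sirups. Moreover, a
uniformly bounded linear sirup stops after a number of rounds that is at
most triply exponential in its size.
\end{theorem}

In Subsection~\ref{sec:normal} we associate a periodic structure with
the rule. In Subsection~\ref{sec:cuts} we characterize boundedness by
the existence of a traversal of this structure called a cut. In
Subsection~\ref{sec:short} we bound the length of a shortest cut.

\subsection{The Periodic Structure of a Rule}\label{sec:normal}

We first remove repeated and permuted arguments.

\begin{proposition}\label{prop:normal}
From a linear sirup one can compute a query of at most exponential size
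\[
\theta(\bar c\,\bar x,\ \bar c'\bar x')\ =\
(\bar c=\bar c')\wedge\exists\bar z\;B(\bar c,\bar x,\bar x',\bar z),
\]
where $B$ is a conjunction of relational atoms and all displayed
variables are distinct, such that the sirup is uniformly bounded iff
$\theta$ is bounded. If $\theta^n\sqsubseteq\theta^m$ with $1\leq m<n$,
then the sirup stops within $n$ times an exponential number of rounds.
\end{proposition}

\begin{proof}
Let $P$ be the head predicate and $r$ its arity. Let
$\varphi(\bar x,\bar y)$ state that the rule has an instance with head
$P(\bar x)$ and intensional body atom $P(\bar y)$ whose extensional
atoms hold. After $n$ rounds, $P(\bar a)$ holds iff
$\varphi^i(\bar a,\bar b)$ for some $i\leq n$ and some initial fact
$P(\bar b)$. So if $\varphi^n\sqsubseteq\varphi^m$ with $m<n$, then
round $n$ adds nothing.

Conversely, suppose that round $n$ never adds anything. Evaluate the
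rule on the canonical database of $\varphi^n(\bar x,\bar y)$ with
$P=\{\bar y\}$. We find that $\varphi^m(\bar x,\bar y)$ holds there for
some $m<n$. Hence $\varphi^n\sqsubseteq\varphi^m$, and so
$\varphi^{n+1}\sqsubseteq\varphi^{m+1}$. Thus the sirup is uniformly
bounded iff $\varphi$ is bounded.

If $\varphi^{m+d}\sqsubseteq\varphi^m$, then
$\varphi^{m'+jd}\sqsubseteq\varphi^{m'}$ for all $m'\geq m$ and
$j\geq0$. Therefore a query is bounded iff any given positive power of
it is.

The \emph{pattern} of a query is the equivalence relation that its
equalities induce on its free variables. The pattern of a composition is
determined by those of its factors, and there are $2^{O(r\log r)}$
patterns. So for some $p\leq2^{O(r\log r)}$, the query $\psi=\varphi^p$
has the same pattern as $\psi^2$. Let $\varepsilon(\bar y)$ be the
conjunction of the equalities within $\bar y$ that follow from
$\psi(\bar x,\bar y)\wedge\psi(\bar y,\bar u)$, and put
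\[
\chi(\bar x,\bar y)=\varepsilon(\bar x)\wedge\psi(\bar x,\bar y)
\wedge\varepsilon(\bar y).
\]
For $n\geq1$, the query $\chi^n$ is equivalent to
$\varepsilon(\bar x)\wedge\psi^n\wedge\varepsilon(\bar y)$, and
$\psi^{n+2}$ is equivalent to $\psi\circ\chi^n\circ\psi$. Hence $\chi$
is bounded iff $\psi$ is.

All equalities of $\chi$ hold for the two inner tuples of
$\psi\circ\psi\circ\psi$. Since $\psi^2$ and $\psi$ have the same
pattern, the equalities within either inner tuple are exactly those of
$\varepsilon$. So the same is true of $\bar x$ and of $\bar y$ in
$\chi$. Keep one argument position from each class of $\varepsilon$.
This does not affect containments between positive powers, and the
pattern now consists of equalities $x_i=y_{\pi(i)}$ for a partial
injection $\pi$. For $q=r!$, the map $\pi^q$ is the identity on its
domain. Let $\theta$ be the $q$-th power of the reduced query, with its
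other equalities eliminated by substitution. Finally,
$\theta^n\sqsubseteq\theta^m$ yields
$\varphi^{p(qn+2)}\sqsubseteq\varphi^{p(qm+2)}$.
\end{proof}

Fix such a query $\theta$. Let $C$ be the set of variables in $\bar c$.
Let $V$ be the set of variables in $\bar x$ and $\bar z$, and let
$k=|V|$. If $k=0$, then $\theta^2$ is equivalent to $\theta$, so we
assume $k\geq1$.

The structure $G$ has universe $C\cup(V\times\Z)$. For each $t\in\Z$ it
contains the facts of
\[
B_t=B(\bar c,\bar x_t,\bar x_{t+1},\bar z_t),
\]
where $\bar x_t$ and $\bar z_t$ are obtained by replacing each variable
$v$ with $(v,t)$. We call $V\times\{t\}$ \emph{layer} $t$. Every fact
lies within $C$ and two consecutive layers. Let $G[a,b]$ be the
substructure induced by $C$ and the layers $a,\dots,b$. The shift
$\sigma$, which fixes $C$ and maps $(v,t)$ to $(v,t+1)$, is an
automorphism of $G$. Any $n$ consecutive copies $B_t$ form the canonical
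database of $\theta^n$. From now on, all homomorphisms are required to
fix $C$ pointwise.

\subsection{Runs and Cuts}\label{sec:cuts}

We regard the members of $V$ as heads that move on $G$. A
\emph{configuration} is a map from $V$ to the universe of $G$. The
configuration $\iota_d$ maps each $v$ to $(v,d)$.

\begin{definition}[Run]
A \emph{run} of length $n\geq1$ is a sequence $f=f_0\cdots f_n$ of
configurations such that $(v,t)\mapsto f_t(v)$ defines a homomorphism
from $G[0,n]$ to $G$.
\end{definition}

This is a condition on consecutive configurations. So every factor
$f[a,b]=f_a\cdots f_b$ with $a<b$ is a run, and two runs can be
concatenated when the last configuration of one is the first of the
other.

The pairs $(v,t)$ with $0\leq t\leq n$ are the \emph{nodes} of $f$. Such
a node has \emph{time} $t$ and \emph{value} $f_t(v)$. It is
\emph{parked} if its value is in $C$. Otherwise it is \emph{active}, and
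its \emph{position} is the layer of its value. Two active nodes are
\emph{linked} if they occur in a common fact of $G[0,n]$. The
\emph{components} of $f$ are the connected components of the graph of
active nodes and links. A component is \emph{crossing} if it meets both
time $0$ and time $n$. We use two facts throughout.

\begin{itemize}
\item[(F1)] Linked nodes differ by at most one in time and by at most
one in position. So a crossing component meets every time, and the
positions in a component with $m$ nodes differ by less than $m$.
\item[(F2)] Let $h$ be an endomorphism of $G$ and $Z$ a union of
components. Applying $h$ to the values of the nodes in $Z$ gives a run
with no new links. Indeed, the active nodes of a fact are all inside $Z$
or all outside it, and $h$ fixes $C$.
\end{itemize}
When $h=\sigma^d$, we say that $Z$ is \emph{translated} by $d$. This
leaves the links unchanged.

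Informally, parked heads act as a finite control. Active heads that are
not linked may drift apart, and a later link tests their offset. This is
the combination that gives undecidability in~\cite{BPS21}, so we cannot
simply test the existence of runs with a finite automaton.

\begin{definition}[Cut]
A \emph{cut} is a run that leads from $\iota_0$ to some $\iota_d$ and
has no crossing component.
\end{definition}

The integer $d$ can be changed at will, by translating the components
that meet the last time.

As an example, consider the rule
\[
P(c,x)\leftarrow P(c,x'),E(x,x'),E(x,c),E(c,x),E(c,c).
\]
Here $G$ is an infinite path whose vertices are all joined to $c$ in
both directions. The only head can go from $(x,0)$ to $c$ and then to
any $(x,d)$. This is a cut of length two.

\begin{proposition}\label{prop:cut}
If $\theta$ is bounded, then there is a cut. Conversely, if there is a
cut of length $n$, then $\theta^{2M+1}\sqsubseteq\theta^{2M}$ for every
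$M\geq(k+1)(n+1)+2$.
\end{proposition}

\begin{proof}
Let $\theta^{m+d}\sqsubseteq\theta^m$ with $m,d\geq1$. Then some
homomorphism from $B_0\cup\dots\cup B_{m-1}$ to
$B_0\cup\dots\cup B_{m+d-1}$ fixes $\bar x_0$ and maps $\bar x_m$ to
$\bar x_{m+d}$. Extend it to an endomorphism $g$ of $G$, by the identity
on layers $\leq-1$ and by $\sigma^d$ on layers $\geq m$. The iterate
$g^j$ is the identity on layers $\leq-1$ and is $\sigma^{jd}$ on layers
$\geq m$. Its restriction to $G[-1,m]$ gives a run from $\iota_{-1}$ to
$\iota_{m+jd}$ with $k(m+2)$ nodes. By (F1), this run has no crossing
component when $j$ is large. Translating it by $1$ gives a cut.

Conversely, take a cut of length $n$ and let it end in $\iota_{n+1}$.
Translate each component that meets neither end so that it contains
position $0$. By (F1), all positions then have absolute value at most
$(k+1)(n+1)$. Extend the cut by the identity on layers $\leq0$ and by
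$\sigma$ on layers $\geq n$. The resulting endomorphism maps
$B_{-M}\cup\dots\cup B_{M-1}$ into $B_{-M}\cup\dots\cup B_M$. It fixes
$\bar x_{-M}$ and sends $\bar x_M$ to $\bar x_{M+1}$, as required.
\end{proof}

The next lemma shows that a cut can be used inside other runs.

\begin{lemma}\label{lem:barrier}
Suppose that there is a cut of length $m$, and let $a\in\Z$. There is an
endomorphism $h_a$ of $G$ that fixes all layers $\leq a$ and all layers
$\geq a+m$ pointwise and has the following property. After $h_a$ is
applied to a union $Z$ of components of a run, no component inside $Z$
contains both a node whose old position is $\leq a$ and a node whose old
position is $\geq a+m$.
\end{lemma}

\begin{proof}
Let the cut end in $\iota_m$ and extend it by the identity to an
endomorphism $h$. Put $h_a=\sigma^ah\sigma^{-a}$. Suppose that a path of
links joins two nodes as in the statement. The old values along the path
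form a walk in $V\times\Z$, in which consecutive elements share a fact
of $G$, and $h_a$ sends none of them into $C$. This walk has a part that
goes from layer $a$ to layer $a+m$ and lies strictly between these
layers otherwise. The facts along that part belong to $G[a,a+m]$.
Shifted by $-a$, the part lies in a crossing component of the cut, a
contradiction.
\end{proof}

\subsection{Decidability of Uniform Boundedness}\label{sec:short}

We record a division of the heads into independent groups by a
colouring. The colours play the role of the contexts of~\cite{BPS21}.

\begin{definition}[Colouring]
A \emph{$c$-colouring} of a run gives every node, active or parked, a
colour in $\{1,\dots,c\}$, in such a way that linked nodes have the same
colour and every colour occurs at every time.
\end{definition}

Every run has a $1$-colouring, and no run has a $(k+1)$-colouring.
Because parked nodes are coloured too, a colouring remains valid under
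the operation in (F2).

The \emph{boundary nodes} of a run are its nodes at the first and at the
last time. We identify the boundary nodes of different runs in the
obvious way. Let $\sim_f$ be the set of pairs of active boundary nodes
that lie in a common component of $f$.

\begin{definition}[Replacement]
A $c$-coloured run $f'$ \emph{replaces} a $c$-coloured run $f$ if the
two runs have the same first configuration, the same last configuration,
and the same colours on the boundary nodes, and
${\sim_{f'}}\subseteq{\sim_f}$.
\end{definition}

Replacement is reflexive and transitive. If a factor of $f$ is exchanged
for a run that replaces it, then the result replaces $f$. To see this,
split a path between boundary nodes at the two ends of the new factor.
Each portion inside the new factor joins two of its boundary nodes, and
these were connected in the old factor.

Let $b=8k^3(|C|+k)$ and $N_{k+1}=0$. For $c=k,\dots,1$, define
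\[
L_c=N_{c+1}+1,\qquad N_c=2L_c+\bigl(b\,(2L_c+1)\bigr)^k.
\]
The following lemma is the core of the proof. Its bound does not depend
on the length of the cut that is assumed to exist.

\begin{lemma}\label{lem:short}
Suppose that there is a cut. Then, for $1\leq c\leq k+1$, every
$c$-coloured run is replaced by one of length at most $N_c$.
\end{lemma}

\begin{proof}
We use descending induction on $c$. The case $c=k+1$ is vacuous. Let
$c\leq k$ and $L=L_c$. Among the replacements of the given run, choose
$f$ so that $\sim_f$ has the fewest pairs and, subject to this, the
length $n$ is least. Then
\begin{itemize}
\item[$(*)$] no run that replaces $f$ is shorter than $f$ or has a
smaller relation $\sim$.
\end{itemize}
We assume $n>N_c$ and derive a contradiction.

\claim{Claim 1.} A factor of $f$ of length at least $L$ has at most one
crossing component of each colour.

\smallskip
Suppose that it has two of colour $j$, and give one of them the colour
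$c+1$. Both meet every time of the factor, so this is a
$(c+1)$-colouring. By induction, the factor is replaced by a
$(c+1)$-coloured run of length at most $N_{c+1}<L$. Merge colour $c+1$
back into $j$ and substitute the result into $f$. This
contradicts~$(*)$.

\claim{Claim 2.} Let $L\leq t\leq n-L$. If two nodes at time $t$ lie in
the same component of $f$, then their positions differ by less than
$k(2L+1)$.

\smallskip
First suppose that two nodes at time $t$ are connected in $f[0,t]$ but
not in $f[t-L,t]$. Then their components in $f[t-L,t]$ both reach time
$t-L$. They are distinct, crossing, and of the same colour, against
Claim~1. Symmetrically, nodes at time $t$ that are connected in $f[t,n]$
are connected in $f[t,t+L]$. Any path between two nodes at time $t$
splits, at its visits to time $t$, into paths in $f[0,t]$ and paths in
$f[t,n]$. So its ends are connected in $f[t-L,t+L]$, and (F1) gives the
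claim.

\claim{Profiles.} The \emph{profile} of a time $t$ with
$L\leq t\leq n-L$ consists of the following data:
\begin{itemize}
\item the colour of each node $(v,t)$, together with its value if it is
parked, and the $V$-coordinate of its value if it is active;
\item the partition of the active heads at time $t$ into
\emph{classes}, according to the components of $f$, and the differences
of positions within each class;
\item for each class, whether its component meets time $0$ and whether
it meets time $n$.
\end{itemize}
For each head there are at most $k$ colours, $|C|+k$ values or
coordinates, and $k$ choices for the least head of its class. By
Claim~2, there are at most $2k(2L+1)$ offsets from that head, and there
are four choices for the last item. So there are at most $(b(2L+1))^k$
profiles. As $n>N_c$, two times $t<t'$ in $[L,n-L]$ have the same
profile.

For each class $K\subseteq V$ of this profile, there is an $s_K\in\Z$
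with $f_{t'}(v)=\sigma^{s_K}(f_t(v))$ for all $v\in K$. Let $X_K$ and
$X'_K$ be the components of $f$ that contain $K\times\{t\}$ and
$K\times\{t'\}$, respectively. They have the same colour. Call $K$
\emph{pinned} if $X_K$ is a crossing component of $f$.

\claim{Claim 3.} If $X_K$ or $X'_K$ contains a boundary node of $f$,
then $X_K=X'_K$.

\smallskip
Suppose that one of them meets time $0$. The profiles agree, so both do.
Then each contains a crossing component of $f[0,t]$, and these coincide
by Claim~1. For time $n$, use $f[t',n]$ instead.

\claim{Claim 4.} For each $J\geq0$ there is a $c$-coloured run $f^J$ of
length $n+(J-1)(t'-t)$ with the following properties:
\begin{enumerate}
\item $f^J$ has the same boundary colours as $f$, and
${\sim_{f^J}}\subseteq{\sim_f}$;
\item its boundary values are those of $f$, except that for each pinned
$K$ the nodes of $X_K$ at the last time are translated by $(J-1)s_K$;
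\item for each pinned $K$, some union $Z_K$ of its components has
exactly the boundary nodes of $X_K$, and these unions are disjoint.
\end{enumerate}

Line up the following \emph{pieces}: $f[0,t]$, then $J$ copies of
$f[t,t']$, then $f[t',n]$. A \emph{block} is a non-empty intersection of
a piece with a component of $f$. It is a union of components of that
piece, so it can be translated on its own.

Where two consecutive pieces meet, both ends are copies of time $t$ or
$t'$. Thus they agree on colours and on parked values. For each class
$K$, there is on either side one block that contains the heads of $K$
and no other head at that junction. The values of these heads on the two
sides agree up to a translation. \emph{Join} these two blocks. Every
block is joined to at most one block in the next piece and at most one
in the previous piece. So the blocks form disjoint chains.

In each chain, keep one block fixed and translate the others so that the
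values match at all junctions. If the chain contains a node at time $0$,
keep fixed its block in the first piece. Otherwise, if it contains a
node at time $n$, keep fixed its block in the last piece. In the
remaining case, choose any block. The pieces can now be concatenated,
and we let $f^J$ be the result.

Each component of $f^J$ lies in one chain. Two joined blocks come from
$X_K$ or $X'_K$, for one class $K$. So by Claim~3, a chain that contains
a boundary node consists of blocks of a single component of $f$. This
proves~1). A chain contains nodes at both ends exactly when it comes
from $X_K$ for a pinned $K$. Let $Z_K$ be this chain. Its block in the
$i$-th copy of $f[t,t']$ is translated by $(i-1)s_K$, and its block in
the last piece by $(J-1)s_K$. This proves~2) and~3).

\claim{Conclusion.} If $s_K=0$ for every pinned $K$, then $f^0$ replaces
$f$ and is shorter. This contradicts~$(*)$.

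Otherwise, let $m$ be the length of some cut, and take $J$ large. Treat
each pinned $K$ with $s_K\neq0$ as follows. By Claim~4, if $J$ is large
enough, there is an $a$ such that the nodes of $Z_K$ at one end of $f^J$
all have positions $\leq a$, while those at the other end all have
positions $\geq a+m$. Apply the endomorphism $h_a$ of
Lemma~\ref{lem:barrier} to $Z_K$. The boundary values do not change, and
no crossing component remains inside $Z_K$. Now translate by $-(J-1)s_K$
the components inside $Z_K$ that meet the last time. This restores the
values that $f$ has there and does not affect the first configuration.

The resulting run $f'$ replaces $f$. For at least one pinned $K$, the
nodes of $X_K$ at the first time are no longer connected to those at the
last time. Hence ${\sim_{f'}}\subsetneq{\sim_f}$, which again
contradicts~$(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sirup}]
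Compute $\theta$ by Proposition~\ref{prop:normal}, and let
$M=(k+1)(N_1+1)+2$. If $\theta$ is bounded, then there is a cut by
Proposition~\ref{prop:cut}. Give it the $1$-colouring. A run that
replaces a cut is a cut, so Lemma~\ref{lem:short} provides a cut of
length at most $N_1$. By Proposition~\ref{prop:cut} again,
$\theta^{2M+1}\sqsubseteq\theta^{2M}$. Therefore the sirup is uniformly
bounded iff this one containment holds, and the containment is
decidable.

The recurrence for $N_c$ has $k$ steps, each of which is a polynomial of
degree $k$. So $N_1$ is doubly exponential in the size of $\theta$, and
triply exponential in the size of the sirup. The bound on the number of
rounds follows from Proposition~\ref{prop:normal}.
\end{proof}

\section{Conclusions}

We have shown that uniform boundedness is undecidable for linear binary
programs and decidable for linear sirups of every arity. In the first
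case, two heads at an arbitrary offset are enough to check a tiling. In
the second, a bounded rule supplies a cut, and the cut removes every
constraint that a large offset could impose.

Some questions remain. The exact complexity for linear sirups is open:
the problem is NP-complete in arity two~\cite{Vardi88}, while our
general upper bound is only elementary. We also do not know how many
rules are needed for undecidability in arity two, or whether uniform
boundedness is decidable for non-linear binary sirups.

\appendix[Proof of Proposition~\ref{prop:offsets}]

Following~\cite{AL74,JV20}, we use sequences of last non-zero digits in
two coprime bases. We first work with a single base $p\in\{7,8\}$.

\subsection{Digits and Mismatches}

Let $\Delta_p=\{1,\dots,p-1\}$. Write an integer $n\neq0$ as $p^km$ with
$p\nmid m$. Its \emph{level} is $\nu(n)=k$, and its \emph{digit} is
$\lambda(n)=m\bmod p$. We also write $\lambda$ for the word
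$\lambda(1)\lambda(2)\cdots$.

A word $(a_j)$ over $\Delta_p$ is \emph{cyclic with phase $r$} if
$a_j\equiv j-r$ for all $j\not\equiv r\pmod p$. The word $\lambda$ is
cyclic with phase $0$. Three consecutive letters admit at most one phase
modulo $p$, because for any two phases, one of the three indices differs
from both. Consequently, a bi-infinite word is cyclic as soon as all its
factors of length four are.

A \emph{mismatch} is a pair $(a,b)$ with $a\neq b$, and its
\emph{difference} is $b-a$ modulo $p$. For a word $w$ of pairs, $\mu(w)$
is the subword formed by its mismatches.

Fix $d\neq0$, let $k=\nu(d)$ and $\delta=\lambda(d)$, and consider the
pairs $(\lambda(n),\lambda(n+d))$. If $p^k\nmid n$, the pair is not a
mismatch. If $n=p^km$, there are two possibilities.
\begin{itemize}
\item The index $n$ is \emph{ordinary}, meaning that
$m\not\equiv0,-\delta\pmod p$. Then $n$ and $n+d$ both have level $k$,
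and the pair is $(m,m+\delta)$ modulo $p$.
\item Otherwise, the pair has the form $(\cdot,\delta)$ if $m\equiv0$,
and $(-\delta,\cdot)$ if $m\equiv-\delta$. Its difference is not
$\delta$, since digits are non-zero.
\end{itemize}
One of any three consecutive multiples of $p^k$ is ordinary, and hence
so is one of any three consecutive mismatches. This gives:
\begin{itemize}
\item[(O)] if three consecutive mismatches have the same difference,
then this difference is $\delta$ and all three are ordinary.
\end{itemize}

For $a,b\in\Delta_p$, let $W(a,b)$ be the image under $\mu$ of
\[
(a,2)\,(1,3)(2,4)\cdots(p-3,p-1)\,(p-2,b)\,(p-1,1).
\]
If $\delta=2$, the indices $m=pj,\dots,pj+p-1$ contribute the mismatches
$W(\lambda(j),\lambda(j+j_0))$, where $j_0$ depends only on $d$. The
word $W(a,b)$ determines $(a,b)$. It contains $(p-1,1)$ only as its last
letter, so these words form a prefix code. Each of them contains
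$(1,3)(2,4)(3,5)$.

We define three regular languages over $\Delta_p\times\Delta_p$.
\begin{itemize}
\item $\Bad_p$ consists of (i) the words of length four with a
non-cyclic component, and (ii) the words $w$ with
$\mu(w)=(p-1,1)W(a_1,b_1)\cdots W(a_4,b_4)$, where $a_1\cdots a_4$ or
$b_1\cdots b_4$ is not cyclic.
\item $\Lambda^0_p$ consists of the words $w$ that begin with $(1,2)$
and for which $\mu(w)$ begins with $(1,2)(2,3)(3,4)$.
\item $\Lambda^1_p$ consists of the words $w$ that begin with $(1,2)$
and for which $\mu(w)$ begins with $W(1,b_1)W(2,b_2)W(3,b_3)$, for some
$b_1,b_2,b_3$.
\end{itemize}

\begin{lemma}\label{lem:sound}
Let $w$ be a pair of equally long factors of $\lambda$ that start at $n$
and $n'$. Then $w\notin\Bad_p$. If $w\in\Lambda^i_p$, then
$\nu(n)=\nu(n')+i$.
\end{lemma}

\begin{proof}
Form (i) is impossible because $\lambda$ is cyclic. In all other cases
$w$ has a mismatch, so $d=n'-n\neq0$.

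If $w$ has form (ii), then $\delta=2$ by (O). The mismatch $(p-1,1)$ has
difference $2$, so it is ordinary and has $m\equiv p-1$. By the prefix
code property, $a_1\cdots a_4$ and $b_1\cdots b_4$ are factors of
$\lambda$. Hence they are cyclic, a contradiction.

If $w\in\Lambda^0_p$, then $n$ is ordinary by (O), so
$\nu(n)=\nu(n')$.

If $w\in\Lambda^1_p$, then $\delta=2$ by (O). The first pair $(1,2)$ is
not ordinary, and its first entry is not $p-2$. So $n=p^{k+1}j$ for some
$j$, and $\nu(n')=k$. By the prefix code property,
$\lambda(j)\lambda(j+1)\lambda(j+2)=1\,2\,3$. Uniqueness of the phase
gives $j\equiv1\pmod p$, and so $\nu(n)=k+1$.
\end{proof}

Let $x,y\in\Delta_p^{\Z}$. We call $(r,r')$ a \emph{$K$-alignment} if
$x(r+n)=y(r'+n)=\lambda(n)$ whenever $p^K\nmid n$. This property depends
only on $r$ and $r'$ modulo $p^K$.

\begin{lemma}\label{lem:complete}
If $x,y\in\Delta_p^{\Z}$ avoid $\Bad_p$, then they have a $K$-alignment
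for every $K\geq1$. Moreover, let $(r,r')$ be a $K$-alignment, let
$k\leq K-2$ and $i\in\{0,1\}$, and suppose that
\[
n\equiv p^{k+i}\ (\mathrm{mod}\ p^{k+i+1}),\qquad
n'\equiv2p^k\ (\mathrm{mod}\ p^{k+1}).
\]
Then all sufficiently long pairs of factors of $x$ and $y$ that start at
$r+n$ and $r'+n'$ belong to $\Lambda^i_p$.
\end{lemma}

\begin{proof}
By (i), both words are cyclic, which gives a $1$-alignment. Given a
$K$-alignment $(r,r')$, compare $x(r+n)$ with $y(r'+n+2p^{K-1})$ as $n$
ranges over $\Z$. Put $a_j=x(r+p^Kj)$ and $b_j=y(r'+p^Kj)$. By the
calculation above with $k=K-1$ and $\delta=2$, the mismatches form the
concatenation of the words $W(a_j,b_{j+1})$ for $j\in\Z$. By (ii), all
factors of length four of $(a_j)$ and of $(b_j)$ are cyclic. So these
two words are cyclic, say with phases $\rho$ and $\rho'$. Then
$(r+p^K\rho,\ r'+p^K\rho')$ is a $(K+1)$-alignment.

For the second statement, note that $n'-n$ has level $k$ and digit
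$1+i$. So there are no mismatches at offsets not divisible by $p^k$. If
$i=0$, the pairs at offsets $0,p^k,2p^k$ are $(1,2),(2,3),(3,4)$. If
$i=1$, the first pair is $(1,2)$, and $x$ has the letters $1,2,3$ at
offsets $0,p^{k+1},2p^{k+1}$, because $k+1<K$. Hence the mismatches
begin with $W(1,\cdot)W(2,\cdot)W(3,\cdot)$.
\end{proof}

\subsection{Adding the Tiles}

Given a tile system $(T,R_h,R_v)$, let
$A=\Delta_7\times\Delta_8\times T$. Let $R_{00}$ be equality on $T$, and
let $R_{10}=R_h$ and $R_{01}=R_v$. A non-empty word over $A\times A$ has
a $7$-track and an $8$-track, both of which are words of pairs. Let
$t$ and $t'$ be the tiles in the first letters of its first and second
component. We put the word in $F$ if one of the following holds:
\begin{itemize}
\item its $7$-track is in $\Bad_7$, or its $8$-track is in $\Bad_8$;
\item for some $(i,j)\in\{(0,0),(1,0),(0,1)\}$, its $7$-track is in
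$\Lambda^i_7$, its $8$-track is in $\Lambda^j_8$, and
$(t',t)\notin R_{ij}$.
\end{itemize}
An automaton for $F$ is computable.

If $\tau$ is a tiling, let $z$ be the word whose $n$-th letter, for
$n\geq1$, is $(\lambda_7(n),\lambda_8(n),\tau(\nu_7(n),\nu_8(n)))$. The
subscripts indicate the base. By Lemma~\ref{lem:sound}, $z,z$ avoid $F$.
This proves item~1) of the proposition.

For item~2), suppose that for every $N$ some two words of length $N$
avoid $F$. By compactness, some $x,y\in A^{\Z}$ avoid $F$. Fix $K\geq2$.
By Lemma~\ref{lem:complete} and the Chinese remainder theorem, we can
shift $x$ and $y$ so that $(0,0)$ is a $K$-alignment on both tracks. For
$k,l\leq K-2$, choose integers with
\begin{align*}
n_{k,l}&\equiv7^k, & n'_{k,l}&\equiv2\cdot7^k &&\pmod{7^{k+1}},\\
n_{k,l}&\equiv8^l, & n'_{k,l}&\equiv2\cdot8^l &&\pmod{8^{l+1}}.
\end{align*}
Let $\tau(k,l)$ be the tile of $x$ at $n_{k,l}$, and $\tau'(k,l)$ the
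tile of $y$ at $n'_{k,l}$. Take $(i,j)\in\{(0,0),(1,0),(0,1)\}$ with
$k+i,\,l+j\leq K-2$, and apply Lemma~\ref{lem:complete} to both tracks
at the positions $n_{k+i,l+j}$ and $n'_{k,l}$. Since $x,y$ avoid $F$, we
obtain
\[
\bigl(\tau'(k,l),\ \tau(k+i,l+j)\bigr)\in R_{ij}.
\]
The case $(0,0)$ gives $\tau'=\tau$. The other two cases then show that
$\tau$ tiles a square of side $K-1$. As $K$ is arbitrary, there is a
tiling. This completes the proof of Proposition~\ref{prop:offsets}.

\end{document}
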